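\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{mainth}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\QZ}{\mathbb{Q}_{p}/\mathbb{Z}_{p}}
\newcommand{\Order}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\isomto}{\overset{\sim}{\to}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rec}{rec}
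\DeclareMathOperator{\AH}{AH}

\title{Lubin-Tate theory for higher-dimensional local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an explicit Abel-Jacobi point in the top Milnor $K$-group of a
higher-dimensional local field of mixed or equal characteristic.
Its fiber under the Lang isogeny gives the maximal abelian pro-$p$ extension,
up to a finite extension that we determine,
and the reciprocity map acts on this fiber by translation.
The construction applies to any perfect last residue field.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to construct a Lubin-Tate theory for local fields of any dimension,
including those of mixed characteristic.
Suzuki showed that the Lubin-Tate extension of $\F_{q}((T))$ is the fiber of
the Lang isogeny of the unit group over the point $\alg{T} - T$ (\cite[\S 4]{Suz13}).
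He proposed an analog for $\F_{q}((S))((T))$ with $K_{2}$ in place of the unit group,
and obtained some of the abelian extensions of exponent $p$ (\cite[\S 6]{Suz13}).
In mixed characteristic, the explicit description of non-Kummer abelian extensions
is stated as an open problem by Zhukov (\cite[Part I, \S 14.0]{FK00}).
We treat both questions for higher local fields by writing down a single point $\Xi$.
Theorem \ref{Thm:Main} concerns an arbitrary perfect last residue field,
as in the theory of Serre and Hazewinkel (\cite{Ser61}, \cite[Appendice]{DG70}).
Theorem \ref{Thm:LT} is the resulting Lubin-Tate theory.

Here is the setting; details are in Sections \ref{Sect:Prelim} and \ref{Sect:Tilt}.
Let $k$ be a perfect field of characteristic $p > 0$.
Let $K$ be an $n$-dimensional local field with last residue field $k$
whose first residue field has characteristic $p$.
For instance, $K$ may be $k((S))((T))$ or any finite extension of $\Q_{p}\{\{S\}\}$.
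For each perfect field $k'$ over $k$, we have a field $K_{k'}$ with last residue field $k'$.
This gives a group functor
\[
	\alg{M}_{K}(k') = K_{n}^{M}(K_{k'}).
\]
Take local parameters $t_{1}, \dots, t_{n}$, with $t_{n}$ a prime element,
and order $\Q^{n}$ lexicographically, starting from the last coordinate.
Let $I$ be the set of $\alpha \in \Z^{n} \setminus p \Z^{n}$ with $\alpha > 0$.
We write $F$ for the Frobenius of Witt vectors and put
$\AH(z, X) = \exp(\sum_{r \ge 0} F^{r}(z) X^{p^{r}} / p^{r}) \in W(k')[[X]]$ for $z \in W(k')$.
Define elements of $\alg{M}_{K}(k')$ by
\begin{align*}
	e_{0} &= \{-t_{1}, \dots, -t_{n}\}, \\
	e_{\alpha}(z) &= \{-t_{1}, \dots, -t_{j - 1}, \AH(z / \alpha_{j}, t^{\alpha}), -t_{j + 1}, \dots, -t_{n}\}
	\qquad (\alpha \in I),
\end{align*}
where $j$ is the least index with $p \nmid \alpha_{j}$.

Let $C^{\flat}$ be the tilt of the completed algebraic closure $C$ of $K$
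(so $C^{\flat} = C$ in characteristic $p$).
Compatible $p$-power roots of the $t_{i}$ give elements $t_{i}^{\flat} \in C^{\flat}$.
We call $t$, together with these roots, a \emph{coordinate} of $K$.
Our Abel-Jacobi point is the formal sum
\[
	\Xi_{t} = e_{0} + \sum_{\alpha \in I} e_{\alpha}\bigl([t^{\flat}]^{-\alpha}\bigr).
\]
It is evaluated on a homomorphism of functors $h \colon \alg{M}_{K} \to W_{m}$ as follows.
There are unique $c_{\gamma} \in W_{m}(k)$, indexed by $0 \le \gamma \in \Z[1/p]^{n}$, such that
$h(e_{0}) = c_{0}$ and $h(e_{\alpha}(z))$ is the finite sum $\sum_{r \in \Z} c_{p^{r} \alpha} F^{r}(z)$.
We put
\begin{equation} \label{Eq:Value}
	h(\Xi_{t}) = \sum_{\gamma \ge 0} c_{\gamma} [t^{\flat}]^{-\gamma}.
\end{equation}
We say that $h$ \emph{converges at} $t$
if the exponents $-\gamma$ with $c_{\gamma} \ne 0$ form a well-ordered set with bounded denominators.
Then $h(\Xi_{t})$ is an iterated Laurent series and defines an element of $W_{m}(C^{\flat})$.
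For a coordinate $s$ of a finite separable extension $L / K$,
we define convergence at $s$ and the value $h(\Xi_{s})$ by applying this to $h \circ N_{L / K}$.

We regard $W_{m}$ as the $p^{m}$-torsion of $CW = W[1/p] / W$.
Let $D_{s}$ be the $W(k)[F^{\pm 1}]$-module of homomorphisms
$\alg{M}_{K} \to W_{m} \subset CW$, $m \ge 1$, that converge at $s$.
Let $D$ be the union of the $D_{s}$ over all $L$ and $s$.
We denote by $\MM$ the maximal ideal of the valuation ring of rank $n$ of $C^{\flat}$,
by $G_{K}$ the absolute Galois group,
and by $w$ the number of $p$-power roots of unity in $K$.
Finally, let
\[
	\langle \ , \ \rangle \colon H^{1}(K_{k'}, \QZ) \times K_{n}^{M}(K_{k'}) \to H^{1}(k', \QZ)
\]
be Kato's pairing and let $\delta \colon CW(k') \to H^{1}(k', \QZ)$ be the Artin-Schreier-Witt map.

\begin{mainth} \label{Thm:Main} \mbox{}
\begin{enumerate}
\item \label{Ass:Alb}
	For $h \in D$, the class $h(\Xi)$ of $h(\Xi_{s})$ in $Q = CW(C^{\flat}) / CW(\MM)$
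	is fixed by $G_{K}$ and is the same for all $s$ at which $h$ converges.
	The map $h \mapsto h(\Xi)$ is an isomorphism $D \isomto Q^{G_{K}}$.
\item \label{Ass:Rec}
	Let $x \in CW(C^{\flat})$ be a solution of $(F - 1) x = h(\Xi_{s})$. The congruence
	\[
		\sigma x - x \equiv \chi_{h}(\sigma) \mod CW(\MM)
	\]
	defines a character $\chi_{h} \colon G_{K} \to \QZ$.
	For all $k'$ and $\beta \in K_{n}^{M}(K_{k'})$, we have
	$\langle \chi_{h}, \beta \rangle = \delta(h(\beta))$.
\item \label{Ass:KW}
	Assume that $p$ is odd or $\sqrt{-1} \in K$.
	Then $h \mapsto \chi_{h}$ gives an exact sequence
	\[
		0 \to D / (F - 1) D \to H^{1}(K, \QZ) \to (\Z / w \Z)^{n - 1} \to 0.
	\]
	The last group is generated by $n - 1$ explicit corestrictions of Kummer characters.
\item \label{Ass:OnePoint}
	Under the same assumption, there is an explicit finite extension $L / K$ such that
	$D_{s} / (F - 1) D_{s} = D / (F - 1) D$ for every coordinate $s$ of $L$.
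	One can take $L = K$ if $K$ has characteristic $p$,
	if $K(\mu_{p}) / K$ is ramified,
	or if $p$ is odd and $K \cong K_{0}\{\{t_{1}\}\} \cdots \{\{t_{n - 1}\}\}$
	with $K_{0}$ finite over $W(k)[1/p]$.
\end{enumerate}
\end{mainth}

Assertion \ref{Ass:Alb} is the analog of the Albanese property of Contou-Carr\`ere (\cite{CC81}).
Assertion \ref{Ass:Rec} gives an equation for the class field of $h$ together with its reciprocity law;
no roots of unity are assumed to lie in $K$.
Assertion \ref{Ass:KW} is the analog of the local Kronecker-Weber theorem.

Let $s$ be as in Assertion \ref{Ass:OnePoint}. For a perfect $k$-algebra $R$, put
\[
	\alg{J}(R) = \Hom_{W(k)[F]}(D_{s}, CW(R)).
\]
This is the unipotent proalgebraic group with Dieudonn\'e module $D_{s}$ (\cite[V, \S 1]{DG70}).
It is a completion of $\alg{M}_{K}$: evaluation gives a map $\alg{M}_{K} \to \alg{J}$,
and $\Xi_{s}$ is a point of $\alg{J}(C^{\flat})$.
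Dieudonn\'e theory gives $\Ext_{k}^{1}(\alg{J}, \QZ) = D_{s} / (F - 1) D_{s}$.
Hence Assertion \ref{Ass:KW} is dual to an exact sequence
\[
	0 \to (\Z / w \Z)^{n - 1} \to G_{K}^{\mathrm{ab}}(p) \to \pi_{1}^{k}(\alg{J}) \to 0,
\]
where $(p)$ denotes the pro-$p$ part.
Let $\deg \colon \alg{M}_{K} \to \Z$ be the iterated residue map, with $\deg e_{0} = 1$.
Let $\alg{J}^{0} \subset \alg{J}$ consist of the points that kill $CW(k) \cdot \deg \subset D_{s}$.

\begin{mainth} \label{Thm:LT}
Assume that $k = \F_{q}$, and that $p$ is odd or $\sqrt{-1} \in K$.
Let $\Pi \in K_{n}^{M}(K)$ have degree $1$ and let $F_{q}$ be the $q$-th power Frobenius of $\alg{J}$.
\begin{enumerate}
\item \label{Ass:LT:Eq}
	The equation
	\[
		(F_{q} - 1) X = \Xi_{s} - \Pi
	\]
	has a solution $X \in \alg{J}^{0}(C^{\flat})$.
	The congruence $\sigma X \equiv X + u(\sigma)$ modulo $\alg{J}^{0}(\MM)$
	defines a continuous surjective homomorphism $u \colon G_{K} \to \alg{J}^{0}(k)$.
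\item \label{Ass:LT:Field}
	The fixed field $K_{\Pi}$ of $\Ker u$ is linearly disjoint from
	the $\Z_{p}$-extension of $K$ coming from $k$.
	The maximal abelian pro-$p$ extension of $K$ has degree $w^{n - 1}$ over their composite.
\item \label{Ass:LT:Rec}
	Kato's reciprocity map satisfies $u(\rec \beta) = \beta - \deg(\beta) \Pi$
	for all $\beta \in K_{n}^{M}(K)$.
\end{enumerate}
\end{mainth}

Thus the Lang equation takes the place of the formal group; we do not construct a formal group.
The defect $w^{n - 1}$ is trivial in equal characteristic and whenever $\mu_{p} \not\subset K$.
In general it cannot be removed (Remark \ref{Rmk:Defect}).
If $p = 2$ and $\sqrt{-1} \notin K$, we do not determine the defect,
although the theorems apply to $K(\sqrt{-1})$.
The rest of the abelian theory of higher local fields is tame.
Extensions of degree prime to $p$, and extensions of a field whose residue field has characteristic zero,
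are obtained from residue field extensions and radicals of the parameters.

The paper is organized as follows.
Section \ref{Sect:Prelim} shows that a homomorphism on $\alg{M}_{K}$ is determined by the $c_{\gamma}$.
Section \ref{Sect:Tilt} computes Kato's pairing on the $e_{\alpha}(z)$ by passing to characteristic $p$.
Theorem \ref{Thm:Main} is proved in Section \ref{Sect:Proof}.
The main point is the Galois invariance of \eqref{Eq:Value},
which a priori is defined only over $K(t^{1 / p^{\infty}})$.
We obtain it by constructing an inverse to $h \mapsto h(\Xi)$ that uses no coordinate.
Section \ref{Sect:LT} proves Theorem \ref{Thm:LT} and compares $\Xi$ with the points in \cite{Suz13}.

Let us say what is taken from earlier work.
Higher local class field theory is due to Kato (\cite{Kat80}) and Parshin (\cite{Par84}).
We use Kato's computation of the top cohomology group, but not the existence theorem.
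The $e_{\alpha}$ are variants of Parshin's generators.
Kurihara (\cite{Kur88}) and Vostokov-Zhukov (see \cite[Part I, \S 14]{FK00})
described the abelian extensions of absolutely unramified fields.
Perfect last residue fields occur in the work of Fesenko (\cite{Fes95}) and Galet (\cite{Gal25}),
and the use of functors on perfect fields follows \cite{Suz22}.
In dimension one, the Abel-Jacobi map goes back to Grothendieck (see \cite{Suz13}),
and its perfectoid form for $p$-adic fields is due to Fargues (\cite{Far20}).
The closest work is that of Abrashkin and Jenni (\cite{AJ12}).
For finite $k$ and odd $p$, they proved that Scholl's field of norms (\cite{Sch06})
is compatible with class field theory, and deduced formulas for the Hilbert symbol.
Lemma \ref{Lem:Tilt} is a version of their compatibility for any $k$ and $p$,
and Lemma \ref{Lem:Kummer} is inspired by Abrashkin's comparison
of Kummer and Witt theory (\cite{Abr97}).
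The field of norms describes extensions of the infinite extension $K(t^{1 / p^{\infty}})$.
What is new here is the canonical descent to $K$, the Albanese property
and the determination of the characters so obtained.


\section{Preliminaries}
\label{Sect:Prelim}

\subsection{Definitions and notation}
\label{Sect:DefNot}

A $0$-dimensional local field over $k$ is $k$ itself.
An $n$-dimensional one is a complete discrete valuation field
whose residue field is an $(n - 1)$-dimensional one.
Throughout, $n \ge 1$, the ring of integers of $K$ is $\Order_{K}$,
and its residue field $\cF$ has characteristic $p$.
Local parameters consist of a prime element $t_{n}$
and lifts $t_{1}, \dots, t_{n - 1}$ of local parameters of $\cF$.
Besides the discrete valuation $\ord$, the field $K$ has a valuation $v$ of rank $n$
with residue field $k$ and $v(t^{\alpha}) = \alpha$.
Both are henselian and defectless.
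The words ``ramified'' and ``residue field'' refer to $\ord$ unless we say otherwise.

The field $\cF = k((t_{1})) \cdots ((t_{n - 1}))$ consists of
the series whose exponents form a well-ordered subset of $\Z^{n - 1}$. Put
\[
	A_{d}(k) = \varprojlim_{m} W_{m}(k)((t_{1})) \cdots ((t_{d})).
\]
As $t_{1}, \dots, t_{n - 1}$ is a $p$-basis of $\cF$,
there is a unique homomorphism $A_{n - 1}(k) \to \Order_{K}$
that preserves the $t_{i}$ and induces the identity on $\cF$.
So a series in $W(k)[[X]]$ can be evaluated at $t^{\alpha}$ for any $\alpha > 0$.
In characteristic zero, $\Order_{K} = A_{n - 1}(k)[t_{n}]$ is an Eisenstein extension,
and we put $K_{k'} = K \otimes_{A_{n - 1}(k)} A_{n - 1}(k')$.
In characteristic $p$, we put $K_{k'} = k'((t_{1})) \cdots ((t_{n}))$.

\begin{lemm} \label{Lem:BC}
The field $K_{k'}$ is canonically independent of $t$.
If $L / K$ is finite with last residue field $l$ and $k' \supset l$,
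then $L_{k'} = L \otimes_{K_{l}} K_{k'}$.
\end{lemm}

\begin{proof}
An embedding of such fields that respects the valuations
is determined by its effect on the last residue field and on the parameters.
This follows by induction on $n$,
since a lift of a map of residue fields is determined by its values on a $p$-basis.

The unramified extension $K_{l}$ lies in $L$, so we may assume $l = k$.
Let $s$ be parameters of $L$.
In characteristic $p$, substituting the expansions of the $t_{i}$ in terms of $s$
gives an embedding $K_{k'} \to L_{k'}$.
For $k' = k$ it is the given one, by the uniqueness above.
In characteristic zero, we apply this to the residue fields.
The resulting map lifts uniquely to a $K$-embedding $K_{k'} \to L_{k'}$,
because $\cF$ and $\cF_{k'}$ have a common $p$-basis.
In both cases, monomials in $s$ representing $v(L^{\times}) / v(K^{\times})$
form a basis of $L_{k'}$ over $K_{k'}$ for every $k'$.
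This proves the second claim. The case $L = K$ is the first.
\end{proof}

In particular, the norm $N_{L / K} \colon \alg{M}_{L} \to \alg{M}_{K}$
is a homomorphism of functors on perfect fields over $l$.

Let $E = k((t_{1})) \cdots ((t_{n}))$ and let $E_{p}$ be its perfect closure.
The Frobenius lift $t_{i} \mapsto t_{i}^{p}$ of $A_{n}(k)$ defines an $F$-equivariant embedding
$A_{n}(k) / p^{m} \subset W_{m}(E)$ with $t_{i} \mapsto [t_{i}]$.
By repeatedly subtracting a lift of the first nonzero component,
we can write any $f \in W_{m}(E)$ as
\begin{equation} \label{Eq:Decomp}
	f = \sum_{0 \le j < m} p^{j} F^{-j}(g_{j}), \qquad g_{j} \in A_{n}(k).
\end{equation}
The $g_{j}$ can be chosen with only positive exponents
if and only if all components of $f$ have $v > 0$.
Hence $W_{m}(E_{p})$ is the ring of series over $W_{m}(k)$
whose exponents are well-ordered and have bounded $p$-power denominators.
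The series with positive exponents are the Witt vectors with components of positive valuation.

\subsection{Kato's pairing}

We use the following results of Kato and Bloch-Kato.
We write $H^{n + 1}(K)$ for $H^{n + 1}(K, \Z / p^{m}(n))$,
defined by logarithmic de Rham-Witt sheaves in characteristic $p$.

\begin{itemize}
\item[(K1)]
	There is an isomorphism $\inv \colon H^{n + 1}(K) \isomto H^{1}(k, \Z / p^{m})$
	with $\inv(\psi \cup \beta) = \deg(\beta) \psi$
	for $\psi \in H^{1}(k, \Z / p^{m})$ and $\beta \in K_{n}^{M}(K)$
	(\cite[Theorem 3]{Kat82}, applied $n$ times).
\item[(K2)]
	In characteristic $p$, the map $f \otimes b_{1} \otimes \dots \otimes b_{n} \mapsto \delta(f) \cup \{b_{1}, \dots, b_{n}\}$
	identifies $H^{n + 1}(K)$ with the quotient of $W_{m}(K) \otimes (K^{\times})^{\otimes n}$
	by the tensors of three types:
	those with $b_{i} = b_{j}$ for some $i \ne j$,
	those with $f = V^{i}[b_{1}]$,
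	and those with $f \in (F - 1) W_{m}(K)$.
	For the second type, $\delta(f) \cup b_{1}$ is already zero in the Brauer group
	(\cite{Kat82}; \cite[Part I, \S 5.1]{FK00}).
\item[(K3)]
	If $k$ is algebraically closed, then $N_{L / K} \colon K_{n}^{M}(L) \to K_{n}^{M}(K)$
	is surjective for every finite $L / K$ (\cite[\S 3.3]{Kat80}).
\item[(K4)]
	For a field of characteristic $p$, the map $\dlog$ identifies $K_{d}^{M} / p$ with
	the kernel of $C^{-1} - 1 \colon \Omega^{d} \to \Omega^{d} / d \Omega^{d - 1}$,
	where $C^{-1}$ is the inverse Cartier operator (\cite[Theorem 2.1]{BK86}).
\item[(K5)]
	Let $U^{i} \subset K_{n}^{M}(K) / p$ be generated by the symbols with an entry in $1 + t_{n}^{i} \Order_{K}$.
	Such a symbol lies in $U^{i + 1}$ if another entry is in $1 + t_{n} \Order_{K}$.
	For $i \ge 1$, the group $U^{i} / U^{i + 1}$ is generated by the symbols
	obtained from $\{t_{1}, \dots, t_{n}\}$
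	by replacing one entry with an element of $1 + t_{n}^{i} \Order_{K}$.
	The quotient by $U^{1}$ is $K_{n}^{M}(\cF) / p \oplus K_{n - 1}^{M}(\cF) / p$ (\cite[\S 4]{BK86}).
\end{itemize}

We put $\langle \chi, \beta \rangle = \inv(\chi \cup \beta)$.
By (K1), this commutes with extension of $k$.
If $L / K$ is finite with last residue field $k$, then $\deg \circ N_{L / K} = \deg$.
So $\inv$ commutes with corestriction, and
\begin{equation} \label{Eq:Proj}
	\langle \chi|_{L}, \beta \rangle = \langle \chi, N_{L / K} \beta \rangle.
\end{equation}
For finite $k$, the reciprocity map is defined by
$\chi(\rec \beta) = \langle \chi, \beta \rangle(F_{q})$.

The next formula is due to Witt and Parshin. We include the verification for general $k$.
Put $\omega = \dlog t_{1} \wedge \dots \wedge \dlog t_{n}$
and let $\Res(g \omega)$ be the constant term of $g$.

\begin{lemm} \label{Lem:Witt}
For $f \in W_{m}(E)$ and $b_{i} \in E^{\times}$ with lifts $\tilde{b}_{i} \in A_{n}(k)$, we have
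\[
	\langle \delta(f), \{b_{1}, \dots, b_{n}\} \rangle
	= \delta \Res\bigl(F^{m}(f) \dlog \tilde{b}_{1} \wedge \dots \wedge \dlog \tilde{b}_{n}\bigr).
\]
\end{lemm}

\begin{proof}
If $\tilde{f}_{i}$ lift the components of $f$,
then $g = F^{m}(f) = \sum_{i} p^{i} \tilde{f}_{i}^{p^{m - i}}$ lies in $A_{n}(k) / p^{m}$ and $dg = 0$.
Exact forms have residue zero.
Changing a lift changes $\dlog \tilde{b}_{i}$ by an exact form,
so the right-hand side is well defined and multilinear.

We check the relations in (K2). The first is clear.
The second holds because a nonzero integer multiple of
$\tilde{b}_{1}^{p^{m - i}} \dlog \tilde{b}_{1} \wedge \dots \wedge \dlog \tilde{b}_{n}$ is exact
and $W(k)$ is torsion-free.
For the third, let $\eta$ be the product of the $\dlog \tilde{b}_{i}$
and let $\Phi$ be $p^{-d} F$ on $d$-forms.
The form $(\Phi - 1) \dlog \tilde{b}_{i} = d\bigl(p^{-1} \log(F(\tilde{b}_{i}) / \tilde{b}_{i}^{p})\bigr)$ is exact.
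Hence $\Res(F(g) \eta) = \Res \Phi(g \eta) = F \Res(g \eta)$.

Both sides therefore factor through $H^{n + 1}(E)$.
They agree for $f \in W_{m}(k)$ and $b_{i} = t_{i}$, which is enough by (K1).
\end{proof}

\subsection{Homomorphisms of functors on perfect fields}

\begin{lemm} \label{Lem:Generic}
The following hold for homomorphisms of functors on perfect fields $k'$ over $k$.
\begin{enumerate}
\item \label{Ass:Gen:Finite}
	For any set $S$, a homomorphism $k'^{S} \to k'$ depends on only finitely many coordinates.
\item \label{Ass:Gen:Witt}
	A homomorphism $W \to W_{m}$ is uniquely a finite sum $\sum_{r \in \Z} c_{r} F^{r}$ with $c_{r} \in W_{m}(k)$.
\item \label{Ass:Gen:Serre}
	A homomorphism $W(k') \to H^{1}(k', \Z / p^{m})$ has the form $c \mapsto \delta(c b)$
	for a unique $b \in W_{m}(k)$.
\item \label{Ass:Gen:Const}
	A homomorphism from $W$ to a constant functor is zero.
\end{enumerate}
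\end{lemm}

\begin{proof}
Let $\lambda$ be the homomorphism and $a$ a point of its source over $k'$.
Let $x$ be a point whose coordinates are independent variables over $k'$.
Then $x + a$ has the same property.
By functoriality, $\lambda(x + a)$ is obtained from $\lambda(x)$ by substitution.
Also $\lambda(a) = \lambda(x + a) - \lambda(x)$.
This gives Assertion \ref{Ass:Gen:Const}.
It gives Assertion \ref{Ass:Gen:Finite} as well, since $\lambda(x)$ involves only finitely many variables.

For the other two assertions, we reduce modulo $p$, subtract a lift and use induction on $m$.
So we may assume $m = 1$, and then $\lambda$ factors through $W / p$.

\ref{Ass:Gen:Witt}.
Some $p$-power of $\lambda(x)$ is an additive rational function, hence an additive polynomial.

\ref{Ass:Gen:Serre}.
Write $\lambda(x) = \delta(R(x))$ with $R \in k(x)$.
Then $\delta(R(x + y)) = \delta(R(x)) + \delta(R(y))$.
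If $\delta(R)$ were ramified at a point $P$ of the affine line,
only the left-hand side would be ramified along the divisor $x + y \in P$.
So we may take $R = b_{0} + \sum_{p \nmid j} b_{j} x^{j}$ to be a polynomial.
If its degree $j$ exceeds $1$, then $R(x + y) - R(x) - R(y)$ has degree $j$, which is prime to $p$,
and its class is nonzero.
Hence $R = b_{0} + b_{1} x$ with $\delta(b_{0}) = 0$.
As $H^{1}(k', \Z / p)$ injects into $H^{1}(k'(x), \Z / p)$, we get $\lambda(a) = \delta(a b_{1})$.

For any $m$, uniqueness in both assertions is seen by evaluating at $[x]$.
\end{proof}

Assertion \ref{Ass:Gen:Witt} justifies the definition of the $c_{\gamma}$ in Introduction.

\subsection{The symbols $e_{\alpha}$}

Over $A_{n}(k)$, we have $\dlog e_{0} = \omega$ and
\begin{equation} \label{Eq:Dlog}
	\dlog e_{\alpha}(z) = \sum_{r \ge 0} F^{r}(z) t^{p^{r} \alpha} \omega.
\end{equation}

\begin{prop} \label{Prop:Determined}
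A homomorphism $h \colon \alg{M}_{K} \to W_{m}$ that kills $e_{0}$ and all $e_{\alpha}(z)$ is zero.
\end{prop}

\begin{proof}
By induction on $m$, we may assume $m = 1$.

Suppose that $K$ has characteristic $p$.
By (K4), $\alg{M}_{K}(k') / p$ is the group of forms $\sum a_{\gamma} t^{\gamma} \omega$
with $a_{p \gamma} = a_{\gamma}^{p}$.
Since the exponents are well-ordered, such a form has $a_{\gamma} = 0$ for $\gamma < 0$.
So it is determined by $a_{0} \in \F_{p}$ and $(a_{\alpha})_{\alpha \in I}$.
Given one such form, let $S$ be the set of $\alpha \in I$ with $a_{\alpha} \ne 0$.
Every family indexed by $S$ then defines a form, so $h$ induces a homomorphism $k'^{S} \to k'$.
It vanishes on each coordinate by \eqref{Eq:Dlog}, hence is zero by Lemma \ref{Lem:Generic}.
Thus $h = 0$.

Suppose that $K$ has characteristic zero.
Then $U^{i} = 0$ for large $i$.
We assume that $h$ kills $U^{i + 1}$ for some $i \ge 1$ and show that it kills $U^{i}$.
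For $u \in 1 + t_{n}^{i} \Order_{K_{k'}}$, let $h_{j}(u)$ be the value of $h$
on $\{t_{1}, \dots, t_{n}\}$ with the $j$-th entry replaced by $u$.
It is an additive function $\lambda_{j}(a)$ of the residue $a \in \cF_{k'}$ of $(u - 1) / t_{n}^{i}$.
By (K5), we have to show that all $\lambda_{j}$ vanish.
Note that $h$ kills a symbol having entries $u$ and $-1$:
for odd $p$, the element $-1$ is a $p$-th power, and for $p = 2$ we use (K5).
So the signs of the $t_{l}$ do not matter, and symbols with a repeated $t_{l}$ can be ignored.

Let $Z$ be the set of $\gamma \in \Z^{n - 1}$ such that
$z \mapsto \lambda_{j}(z t^{\gamma})$ is nonzero for some $j$.
By Lemma \ref{Lem:Generic}, $Z$ meets every well-ordered set in a finite set,
and the $\lambda_{j}$ kill every series with no exponent in $Z$.
Suppose $Z \ne \emptyset$.
It has no infinite increasing sequence, so it has a largest element $\gamma$.
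Put $\alpha = (\gamma, i)$.
If $u \equiv 1 + [z] t^{\alpha}$ modulo terms of higher valuation,
then $h_{j}(u) = \lambda_{j}(z t^{\gamma})$.
We show that this is zero, which is a contradiction.
We may assume that $k'$ is algebraically closed and $z \ne 0$.

If $\alpha \in p \Z^{n}$, we can take $u$ of the form $(1 + y)^{p}$.
Indeed, take $v(y) = \alpha / p$ if $\alpha \le p v(p) / (p - 1)$, and $v(y) = \alpha - v(p)$ otherwise.
The coefficient of $t^{\alpha}$ is then a nonconstant polynomial in the leading coefficient of $y$.
Hence $h_{j}(u) = 0$.

If $\alpha \in I$, let $j$ be the least index with $p \nmid \alpha_{j}$.
Then $\lambda_{j}(z t^{\gamma}) = 0$ since $h \circ e_{\alpha} = 0$.
Take $u = 1 + [z] t^{\alpha}$.
The Steinberg relation and the $p$-divisibility of $[z]$ show that
$h$ kills every symbol having entries $u$ and $t^{\alpha}$.
Taking the $t_{l}$ with $l \ne j, j'$ as the other entries,
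we get $\alpha_{j} h_{j'}(u) = \pm \alpha_{j'} h_{j}(u) = 0$ for all $j' \ne j$.

Therefore $h$ kills $U^{1}$.
We have $K_{n}^{M}(\cF_{k'}) / p = 0$ by (K4), so $h$ factors through $K_{n - 1}^{M}(\cF_{k'})$.
The symbols $e_{0}$ and $e_{\alpha}(z)$ with $\alpha_{n} = 0$ map to the corresponding symbols of $\cF$.
We conclude by the case of characteristic $p$, or trivially if $n = 1$.
\end{proof}

Put $K^{(N)} = K(t_{1}^{1 / p^{N}}, \dots, t_{n}^{1 / p^{N}})$.
It has last residue field $k$ and coordinate $t^{1 / p^{N}}$.
Let $e_{0}^{(N)}$ and $e_{\alpha}^{(N)}(z)$ be the associated symbols.

\begin{lemm} \label{Lem:Norm}
The norm from $K^{(N)}$ to $K$ sends $e_{0}^{(N)}$ to $e_{0}$ and $e_{\alpha}^{(N)}(z)$ to $e_{\alpha}(F^{N} z)$.
Consequently the series $h(\Xi_{t^{1 / p^{N}}})$ and $h(\Xi_{t})$ are equal.
\end{lemm}

\begin{proof}
We may assume $N = 1$.
We remove the radicals one at a time, starting with the $j$-th, and use the projection formula.
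The norm of $-t_{l}^{1 / p}$ is $-t_{l}$.
The norm of $\AH(z, X)$ from $W(k')[[X]]$ to $W(k')[[X^{p}]]$ is
$\prod_{\zeta^{p} = 1} \AH(z, \zeta X) = \AH(F z, X^{p})$.
This applies to $X = t^{\alpha / p}$, which generates the first step because $p \nmid \alpha_{j}$.
\end{proof}


\section{Passage to characteristic $p$}
\label{Sect:Tilt}

Let $\mm$ be the maximal ideal of $\Order_{C^{\flat}}$.
The residue field is the algebraic closure of $\cF$,
to which the valuation of rank $n - 1$ of $\cF$ extends uniquely.
By definition, $\MM \supset \mm$ is the inverse image of the maximal ideal of this valuation.

Fix a coordinate $t$ of $K$.
In characteristic $p$, we identify $E$ with $K$ and put $H_{t} = G_{K}$.
In characteristic zero, let $H_{t}$ be the absolute Galois group of $K^{(\infty)} = \bigcup_{N} K^{(N)}$.
We have $\Order_{K^{(N)}} / t_{n} = \cF^{1 / p^{N}}[t_{n}^{1 / p^{N}}] / t_{n}$.
The surjections
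\[
	\Order_{E} = \cF[[t_{n}]] \to \Order_{K^{(N)}} / t_{n}, \qquad
	\sum a_{i} t_{n}^{i} \mapsto \sum a_{i}^{1 / p^{N}} t_{n}^{i / p^{N}}
\]
define an embedding of $\Order_{E}$ into $\Order_{C^{\flat}} = \varprojlim \Order_{C} / t_{n}$
with $t_{i} \mapsto t_{i}^{\flat}$.
They also show that the completion of $K^{(\infty)}$ is perfectoid,
with tilt the completion of $E_{p}$.
Hence $C^{\flat}$ is the completed algebraic closure of $E$ and $H_{t} = G_{E}$
(\cite[Theorem 3.7]{Sch12}).
In this way the series of Section \ref{Sect:DefNot} become elements of $W_{m}(C^{\flat})$.

\begin{lemm} \label{Lem:Invariants}
If $f \in W_{m}(C^{\flat})$ is fixed by $H_{t}$ modulo $W_{m}(\mm)$,
then $f \in W_{m}(E_{p}) + W_{m}(\mm)$.
\end{lemm}

\begin{proof}
By induction, we may assume $m = 1$.
By density, we may assume that $f$ lies in a finite Galois extension of $E_{p}$.
Take an element $y$ of trace $1$ in this extension.
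Replacing $y$ by $y^{1 / p^{N}}$, we make $\ord y$ as close to $0$ as we like.
Then $\Tr(y f) - f = \sum_{\sigma} \sigma(y) (\sigma f - f)$ lies in $\mm$.
\end{proof}

\begin{prop} \label{Prop:Coeff}
Let $f = \sum_{\gamma} c_{\gamma} [t^{\flat}]^{-\gamma} \in W_{m}(E_{p})$.
Let $\chi \in H^{1}(K, \Z / p^{m})$ be a character whose restriction to $H_{t} = G_{E}$ is $\delta(f)$. Then
\[
	\langle \chi, e_{0} \rangle = \delta(c_{0}), \qquad
	\langle \chi, e_{\alpha}(z) \rangle = \delta\Bigl(\sum_{r \in \Z} c_{p^{r} \alpha} F^{r}(z)\Bigr)
	\quad (z \in W(k)).
\]
\end{prop}

In characteristic zero, the proof needs a lemma.
A character $\chi \in H^{1}(E, \Z / p^{m})$ comes from compatible characters $\chi_{N}$ of $K^{(N)}$,
defined for large $N$, and any two choices eventually agree.
Normalize $\ord t_{n} = 1$.
For $b \in E^{\times}$, choose $b_{N} \in K^{(N)}$ with
$b_{N} / (b^{1 / p^{N}})^{\sharp} \equiv 1$ modulo $t_{n}$.

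\begin{lemm} \label{Lem:Tilt}
For $\chi \in H^{1}(E, \Z / p^{m})$ and $b_{1}, \dots, b_{n} \in E^{\times}$, we have
\[
	\langle \chi_{N}, \{b_{1, N}, \dots, b_{n, N}\} \rangle = \langle \chi, \{b_{1}, \dots, b_{n}\} \rangle
	\quad \text{for all large } N.
\]
\end{lemm}

\begin{proof}
We first prove two claims for large $N$.
\begin{itemize}
\item[(a)] $\chi_{N} \cup u = 0$ for all $u \in K^{(N)}$ with $\ord(u - 1) \ge 1 / 2$.
\item[(b)] If $\chi \cup b = 0$ for a given $b \in E^{\times}$, then $\chi_{N} \cup b_{N} = 0$.
\end{itemize}
Let $E(y)$ be the cyclic extension cut out by $\chi$, with $y$ integral.
Let $P$ be the minimal polynomial of $y$, of degree $d$, with roots $y = y_{1}, \dots, y_{d}$.
For $R \in \Order_{E}[Y]$, let $R_{N} \in \Order_{K^{(N)}}[Y]$ lift its image modulo $t_{n}$;
take $P_{N}$ monic of degree $d$.
Write $a \approx a'$ if $\ord(a - a') \ge 1 - O(p^{-N})$.
The elements $(y_{i}^{1 / p^{N}})^{\sharp}$ are roots of $P_{N}$ modulo $t_{n}$,
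and their differences have order $O(p^{-N})$.
By Hensel's lemma, $P_{N}$ has roots $y_{i, N} \approx (y_{i}^{1 / p^{N}})^{\sharp}$.
The group $H_{t}$ permutes them as it permutes the $y_{i}$.

Write $y_{i} = R(y) / e$ with $R \in \Order_{E}[Y]$ and $e \in \Order_{E}$.
Then $y_{i, N} \approx R_{N}(y_{1, N}) / e_{N}$. Also $y_{1, N} \approx y_{1, N + 1}^{p}$.
By Krasner's lemma, $L_{N} = K^{(N)}(y_{1, N})$ is the splitting field of $P_{N}$ and lies in $L_{N + 1}$.
So $L_{N} / K^{(N)}$ is cyclic of degree $d$, and for large $N$ it is the field cut out by $\chi_{N}$.

The norm and trace of $R(y)$ are universal polynomials in the coefficients of $P$ and $R$.
Hence modulo $t_{n}$ they map to the norm and trace of $R_{N}(y_{1, N})$.
Choose $R$ with $\Tr R(y) \ne 0$.
The norm of $1 + X R_{N}(y_{1, N})$ is an integral polynomial in $X$
whose linear coefficient has order $O(p^{-N})$.
By Hensel's lemma it takes every value $u$ as in (a). This proves (a).
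If $b$ is the norm of $R(y) / e$, then $b_{N}$ is the norm of $R_{N}(y_{1, N}) / e_{N}$
times a unit $u \approx 1$. This proves (b).

Now send $f \otimes b_{1} \otimes \dots \otimes b_{n}$ to the sequence
$\langle \delta(f)_{N}, \{b_{1, N}, \dots, b_{n, N}\} \rangle$,
taken modulo the sequences that are eventually zero.
By (a), this is a well-defined multilinear map.
It kills the three types of tensors in (K2).
For the first, use $\{b, b\} = \{b, -1\}$, together with (a) if $p = 2$.
For the second, use (b). The third is clear.
So the map factors through $H^{n + 1}(E)$.
It sends $\psi \cup \{t_{1}^{\flat}, \dots, t_{n}^{\flat}\}$ to the constant sequence $\psi$.
The lemma follows from (K1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Coeff}]
Suppose first that $K = E$.
We have $\delta \circ F = \delta$.
So Lemma \ref{Lem:Witt} and \eqref{Eq:Dlog} give, for large $N$,
\[
	\langle \delta(f), e_{\alpha}(z) \rangle
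	= \delta\Bigl(\sum_{r \ge 0} F^{N}(c_{p^{r - N} \alpha}) F^{r}(z)\Bigr)
	= \delta\Bigl(\sum_{r \in \Z} c_{p^{r} \alpha} F^{r}(z)\Bigr).
\]
The formula for $e_{0}$ is proved in the same way.

In characteristic zero, apply Lemma \ref{Lem:Tilt} to the entries of the symbol $e_{\alpha}(z)$ of $E$.
As the $b_{i, N}$ we may take the entries of $e_{\alpha}^{(N)}(F^{-N} z)$.
By \eqref{Eq:Proj} and Lemma \ref{Lem:Norm},
the left-hand side of Lemma \ref{Lem:Tilt} is then $\langle \chi, e_{\alpha}(z) \rangle$.
The right-hand side has just been computed. The same argument applies to $e_{0}$.
\end{proof}


\section{Proof of Theorem \ref{Thm:Main}}
\label{Sect:Proof}

Put $Q_{m} = W_{m}(C^{\flat}) / W_{m}(\MM)$, so that $Q = \bigcup_{m} Q_{m}$.
This is a discrete $G_{K}$-module.
The map $F - 1$ is bijective on $W_{m}(\MM)$,
since $x^{p} - x = a$ has exactly one root in $\MM$ for $a \in \MM$.
Hence we have an exact sequence
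\begin{equation} \label{Eq:ASW}
	0 \longrightarrow \Z / p^{m} \longrightarrow Q_{m} \overset{F - 1}{\longrightarrow} Q_{m} \longrightarrow 0.
\end{equation}
Let $\partial \colon Q_{m}^{G_{K}} \to H^{1}(K, \Z / p^{m})$ be its connecting map.

\subsection{Proof of the part ``$\Xi$ is canonical''}

Let $f \in Q_{m}^{G_{K}}$.
Through a $K$-embedding of algebraic closures,
$f$ gives an invariant element of the module $Q_{m}$ of $K_{k'}$,
and this element does not depend on the embedding.
So $\partial(c f) \in H^{1}(K_{k'}, \Z / p^{m})$ is defined for $c \in W(k')$, functorially in $k'$.

\begin{prop} \label{Prop:Inverse}
Let $f \in Q_{m}^{G_{K}}$.
\begin{enumerate}
\item \label{Ass:Inv:Def}
	There is a unique homomorphism $h_{f} = h_{f}^{K} \colon \alg{M}_{K} \to W_{m}$ such that
	\[
		\langle \partial(c f), \beta \rangle = \delta(c \, h_{f}(\beta))
	\]
	for all $k'$, $c \in W(k')$ and $\beta \in \alg{M}_{K}(k')$.
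\item \label{Ass:Inv:Norm}
	For a finite separable extension $L / K$, we have $h_{f}^{L} = h_{f} \circ N_{L / K}$.
\item \label{Ass:Inv:Value}
	Let $s$ be a coordinate of such an $L$.
	Suppose that $f$ has a representative fixed by $H_{s}$ modulo $W_{m}(\mm)$.
	Then $h_{f}$ converges at $s$, and $h_{f}(\Xi_{s})$ represents $f$.
\item \label{Ass:Inv:Inj}
	The map $f \mapsto h_{f}$ is injective and takes values in $D$.
\end{enumerate}
\end{prop}

\begin{proof}
\ref{Ass:Inv:Def}.
Fix $\beta \in \alg{M}_{K}(k')$.
Then $c \mapsto \langle \partial(c f), \beta \rangle$ is a homomorphism of functors on perfect fields over $k'$.
Assertion \ref{Ass:Gen:Serre} of Lemma \ref{Lem:Generic} gives a unique $h_{f}(\beta) \in W_{m}(k')$.
Uniqueness shows that it is additive in $f$ and $\beta$, and functorial in $k'$.

\ref{Ass:Inv:Norm}.
This follows from \eqref{Eq:Proj} and uniqueness.

\ref{Ass:Inv:Value}.
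By Assertion \ref{Ass:Inv:Norm}, we may assume $L = K$ and $s = t$.
By Lemma \ref{Lem:Invariants}, $f$ is represented by a series
$\tilde{f} = \sum c_{\gamma} [t^{\flat}]^{-\gamma} \in W_{m}(E_{p})$.
For the field $K_{k'}$, the restriction of $\partial(c f)$ to $H_{t}$ is $\delta(c \tilde{f})$.
Applying Proposition \ref{Prop:Coeff} for all $k'$ and $c$, we obtain
\[
	h_{f}(e_{0}) = c_{0}, \qquad h_{f}(e_{\alpha}(z)) = \sum_{r} c_{p^{r} \alpha} F^{r}(z).
\]
So $h_{f}(\Xi_{t})$ is the part of $\tilde{f}$ with exponents $\le 0$.
The remaining part lies in $W_{m}(\MM)$.

\ref{Ass:Inv:Inj}.
As $W_{m}(\mm)$ is open, any representative of $f$ is fixed modulo $W_{m}(\mm)$ by some open subgroup $G_{L}$.
Assertion \ref{Ass:Inv:Value} then applies to any coordinate of $L$.
\end{proof}

We prove Assertions \ref{Ass:Alb} and \ref{Ass:Rec} of Theorem \ref{Thm:Main}.
Let $h \colon \alg{M}_{K} \to W_{m}$ converge at a coordinate $s$ of $L$.
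Let $f \in Q_{m}$ be the class of $h(\Xi_{s})$.
We claim that $f$ is fixed by $G_{K}$ and that $h = h_{f}$.

The stabilizer of $f$ is open and contains $H_{s}$.
In characteristic $p$ it therefore contains $G_{L}$.
In characteristic zero it contains $G_{L^{(N)}}$ for some $N$.
By Lemma \ref{Lem:Norm}, replacing $(L, s)$ by $(L^{(N)}, s^{1 / p^{N}})$ does not change $h(\Xi_{s})$.
So we may assume in both cases that $f \in Q_{m}^{G_{L}}$.

Apply Proposition \ref{Prop:Inverse} to $L$.
The series $h_{f}^{L}(\Xi_{s})$ and $h(\Xi_{s})$ both represent $f$ and have no positive exponent,
so they are equal.
Proposition \ref{Prop:Determined} gives $h_{f}^{L} = h \circ N_{L / K}$.
Let $M$ be the Galois closure of $L / K$. Then
\[
	h_{f}^{M} = h \circ N_{M / K}.
\]
No coordinate occurs in this identity, and its right-hand side depends only on $h$ and the extension $M / K$.
Transporting the identity by $\sigma \in G_{K}$, we get $h_{\sigma f}^{M} = h \circ N_{M / K} = h_{f}^{M}$.
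Hence $\sigma f = f$ by Assertion \ref{Ass:Inv:Inj} of Proposition \ref{Prop:Inverse}, applied to $M$.

Thus $h_{f}$ is defined over $K$, and $(h_{f} - h) \circ N_{M / K} = 0$.
By (K3), $h_{f} - h$ vanishes on $\alg{M}_{K}(k')$ for algebraically closed $k'$, hence for all $k'$.
This proves the claim.

Since $f \mapsto h_{f}$ is injective, the claim shows that $f$ does not depend on $s$,
and that $f \mapsto h_{f}$ is a bijection $Q^{G_{K}} \to D$ with inverse $h \mapsto h(\Xi)$.
The inverse is $W(k)[F]$-linear by \eqref{Eq:Value}. This is Assertion \ref{Ass:Alb}.
We have $\chi_{h} = \partial f$, so Assertion \ref{Ass:Rec} is the defining property of $h_{f}$ for $c = 1$.

\subsection{Proof of the part ``$h \mapsto \chi_{h}$ is injective modulo $F - 1$''}

By \eqref{Eq:ASW} and Assertion \ref{Ass:Alb}, $D / (F - 1) D$ injects into $H^{1}(K, \QZ)$.
We show that $D_{s} / (F - 1) D_{s}$ injects into $D / (F - 1) D$ for every $s$.

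Let $h \in D_{s}$ and $h' \in D$ satisfy $h = (F - 1) h'$.
As $F - 1$ is bijective on $CW(\MM)$,
the class $h'(\Xi)$ has a representative $x$ with $(F - 1) x = h(\Xi_{s})$.
For $\sigma \in H_{s}$, we have $\sigma x - x \in (\QZ) \cap CW(\MM) = 0$.
Hence $h' \in D_{s}$ by Assertion \ref{Ass:Inv:Value} of Proposition \ref{Prop:Inverse}.

In characteristic $p$, every character is $\partial f$ for some $f \in W_{m}(K)$, and $h_{f} \in D_{t}$.
As $w = 1$, the theorem is proved in this case.

\subsection{Proof of the part ``the cokernel is $(\Z / w \Z)^{n - 1}$''}

We now assume that $K$ has characteristic zero, and that $p$ is odd or $\sqrt{-1} \in K$.

\subsubsection{Kummer characters of principal units}

Fix $\epsilon = (1, \zeta_{p}, \zeta_{p^{2}}, \dots) \in C^{\flat}$.
Let $K'$ be a finite extension of $K$ with exactly $p^{r}$ roots of unity of $p$-power order, where $r \ge 1$.
For $a \in K'^{\times}$, choose compatible roots $a^{\flat} \in C^{\flat}$
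and write $\sigma a^{\flat} = \epsilon^{\kappa_{a}(\sigma)} a^{\flat}$.
Modulo $p^{r}$, this defines the Kummer character $\kappa_{a} \in H^{1}(K', \Z / p^{r})$.
Let $t'$ be a coordinate of $K'$.
Let $G' \subset G_{K'}$ be the open subgroup fixing the $p^{r}$-th roots of $t'_{1}, \dots, t'_{n - 1}$
and, if $p = 2$, also $\zeta_{2^{r + 1}}$.

\begin{lemm} \label{Lem:Kummer}
Let $a \in K'$ satisfy $v(a - 1) > 0$. There is $x \in W_{r}(C^{\flat})$ such that
\[
	\sigma x - x \equiv \kappa_{a}(\sigma) \mod W_{r}(\MM) \qquad \text{for all } \sigma \in G_{K'},
\]
and such that the congruence holds modulo $W_{r}(\mm)$ for $\sigma \in G'$.
If $\ord(a - 1) > 0$, it can be made to hold modulo $W_{r}(\mm)$ for all $\sigma \in G_{K'}$.
\end{lemm}

\begin{proof}
Put $\mu = [\epsilon] - 1$. It lies in $W_{r}(\mm)$ and is invertible in $W_{r}(C^{\flat})$.
In this proof, $\equiv$ means congruence modulo $W_{r}(\mm)$.
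We have $([\epsilon]^{c} - 1) / \mu \equiv c$ for $c \in \Z_{p}$.
For $\sigma \in G_{K'}$, we have $\sigma \mu = (1 + \mu)^{c} - 1$ with $c \in 1 + p^{r} \Z_{p}$. Hence
\begin{equation} \label{Eq:Mu}
	\sigma(\mu^{-1}) - \mu^{-1} \equiv -\tbinom{c}{2},
\end{equation}
and the right-hand side is zero in $\Z / p^{r}$ if $\sigma \in G'$.
Call a function of $\sigma \in G_{K'}$ \emph{negligible}
if its values lie in $W_{r}(\MM)$, and in $W_{r}(\mm)$ for $\sigma \in G'$.
Let $b \in W_{r}(\MM)$.
By \eqref{Eq:Mu}, $(\sigma b - b) / \mu$ is negligible if and only if $\sigma(b / \mu) - b / \mu$ is.

Embed the residue field $\cF'$ of $K'$ in $C^{\flat}$ by means of $t'$, as in Section \ref{Sect:Tilt}.
The group $G_{K'}$ fixes $\cF'$ modulo $t_{n}'^{\flat}$.
So for large $N$ it fixes $F^{N} W_{r}(\cF')$ modulo $\mu W_{r}(\mm)$.
Let $g \in W_{r}(\cF')$ be a series with positive integral exponents.
For $\gamma \in \{0, \dots, p^{N} - 1\}^{n - 1}$,
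let $g_{\gamma}$ be the part of $g$ with exponents congruent to $\gamma$ modulo $p^{N}$.
Then $g_{\gamma} \in [t'^{\flat}]^{\gamma} F^{N} W_{r}(\cF')$, and therefore
\[
	(\sigma g - g) / \mu \equiv \sum_{\gamma} \kappa_{t'^{\gamma}}(\sigma) g_{\gamma}.
\]
This is negligible.

Let $\bar{a} \in \cF'$ be the residue of $a$.
By \eqref{Eq:Decomp}, we can write $[\bar{a}] - 1 = \sum_{j < r} p^{j} F^{-j}(g_{j})$
with series $g_{j}$ of the kind just considered. Put
\[
	b = \mu \sum_{j < r} F^{-j}(g_{j} / \mu).
\]
Since $\mu / F^{-j}(\mu) \equiv p^{j}$, we have $1 + b \equiv [\bar{a}] \equiv [a^{\flat}]$.
In particular $b \in W_{r}(\MM)$.
As $F^{-1}$ preserves negligible functions, $(\sigma b - b) / \mu$ is negligible.
If $\bar{a} = 1$, we take $b = 0$.

Put $y = [a^{\flat}] / (1 + b)$ and $x = (y - 1) / \mu$.
Then $y \equiv 1$, and \eqref{Eq:Mu} gives
\begin{align*}
	\sigma x - x \equiv \frac{\sigma y - y}{\mu}
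	&= \frac{y}{1 + \sigma b}
		\left( (1 + b) \frac{[\epsilon]^{\kappa_{a}(\sigma)} - 1}{\mu} - \frac{\sigma b - b}{\mu} \right) \\
	&\equiv \kappa_{a}(\sigma) - \frac{\sigma b - b}{\mu (1 + \sigma b)}.
\end{align*}
The last term is negligible, and it is zero if $\bar{a} = 1$.
\end{proof}

\subsubsection{Descent along the cyclotomic tower}

Put $K^{c} = K(\mu_{p^{\infty}})$ and $\Gamma = \Gal(K^{c} / K)$.
By our assumption, $\Gamma$ is a procyclic open subgroup of $\Z_{p}^{\times}$.

The residue field of $K^{c}$ is finite over $\cF$.
To see this, note that $\bigcap_{j} \cF^{p^{j}} = k$.
By Epp's theorem (\cite{Epp73}), there is then a finite extension $K_{1}$ of $W(k)[1/p]$
whose prime elements stay prime in $K K_{1}$.
Each $K_{1}(\mu_{p^{j}}) / K_{1}$ is an unramified extension of bounded degree
followed by an Eisenstein extension, and the same remains true over $K K_{1}$.

Fix a finite subextension $K'$ of $K^{c} / K$ that contains $\mu_{p}$
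and has the same residue field as $K^{c}$. Fix a coordinate $t'$ of $K'$.
Then $K^{c} / K'$ is a totally ramified $\Z_{p}$-extension, so $\ord(K^{c \times})$ is $p$-divisible.
Put $\Lambda = v(K^{c \times})$ and $\Lambda' = \bigoplus_{i < n} \Z v(t'_{i})$.
We get $\Lambda \otimes \QZ = \Lambda' \otimes \QZ$.

For a discrete $\Gamma$-module $B$, put
\[
	\mathcal{T}(B) = (B \otimes \QZ(-1))^{\Gamma}.
\]
Then $\mathcal{T}(\Lambda) = \mathcal{T}(\Lambda') \cong (\Z / w \Z)^{n - 1}$.
Kummer theory gives $H^{1}(K^{c}, \QZ)^{\Gamma} = \mathcal{T}(K^{c \times})$.
Restriction and the valuation define a map
\[
	\nu \colon H^{1}(K, \QZ) \to \mathcal{T}(K^{c \times}) \to \mathcal{T}(\Lambda).
\]
We show that $\nu$ is surjective and that its kernel is the image of $D$.

The functor $\mathcal{T}$ preserves surjections (this is Tate's lemma; compare \cite{Kah93}).
Indeed, let $\tau$ generate $\Gamma$ topologically.
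For any $B$, the map $\tau - 1$ is bijective on $B \otimes \Q_{p}(-1)$,
because the cyclotomic character has infinite order.
So it is surjective on every quotient of $B \otimes \QZ(-1)$,
and $H^{1}(\Gamma, \cdot)$ vanishes on such quotients.

Let $a$ be a nonzero element of a finite subextension $K''$ of $K^{c} / K$.
Consider the map $\Z[\Gal(K'' / K)] \to K^{c \times}$ sending $1$ to $a$.
By Shapiro's lemma, the image of the induced map on $\mathcal{T}$
is generated by the restriction of $\cores_{K'' / K} \kappa_{a}$,
where $\kappa_{a} = 0$ if $\mu_{p} \not\subset K''$.
Applying this to the surjection $\Z[\Gal(K' / K)]^{n - 1} \to \Lambda'$, we see that the characters
\begin{equation} \label{Eq:Missing}
	\cores_{K' / K} \kappa_{t'_{i}}, \qquad 1 \le i \le n - 1,
\end{equation}
map to generators of $\mathcal{T}(\Lambda)$. Thus $\nu$ is surjective.

Next we show that $\nu(\partial f) = 0$ for $f \in Q^{G_{K}}$.
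By Lemma \ref{Lem:BC}, $\Lambda$ does not change under extension of $k$,
so we may assume that $k$ is algebraically closed.
Then $\Gamma$ does not change either.
Hence $c \mapsto \nu(\partial(c f))$ is a homomorphism from $W$ to a constant functor.
It is zero by Lemma \ref{Lem:Generic}.

It remains to show that $\Ker \nu$ lies in the image of $D_{s}$. Put
\[
	U = \{a \in K^{c} \mid \ord(a - 1) > 0\}, \qquad
	U^{+} = \{a \in K^{c} \mid v(a - 1) > 0\}.
\]
The group $K^{c \times} / U^{+}$ is an extension of $\Lambda$
by the multiplicative group of a perfect field.
So the kernel of $\mathcal{T}(K^{c \times}) \to \mathcal{T}(\Lambda)$ is $\mathcal{T}(U^{+})$.
By the choice of $K'$, the group $U^{+}$ is generated by $U$ and $U^{+} \cap K'$.
Since $\mathcal{T}$ preserves surjections, $\Ker \nu$ is generated by $H^{1}(\Gamma, \QZ)$ and
\begin{itemize}
\item[(i)] the $\cores_{K'' / K} \kappa_{a}$ with $K'' \subset K^{c}$ finite over $K$ and $a \in U \cap K''$;
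\item[(ii)] the $\cores_{K' / K} \kappa_{a}$ with $a \in U^{+} \cap K'$.
\end{itemize}
The group $H^{1}(\Gamma, \QZ) \cong \QZ$ is itself generated by characters of type (i).
Indeed, for large $j$, the Kummer character of $\zeta_{p^{j}}$ over $K'' = K(\zeta_{p^{j}})$
is a character of $\Gal(K^{c} / K'')$ of order $p^{j}$,
and corestriction from this group to $\Gamma$ is bijective on $H^{1}(\cdot, \QZ)$.

For a character of type (i) or (ii), take $x$ as in Lemma \ref{Lem:Kummer} and put $f = (F - 1) x$.
The class of $f$ in $Q$ is fixed by $G_{K''}$ (resp.\ $G_{K'}$), and $\partial f = \kappa_{a}$.
Let $f'$ be the sum of the conjugates of $f$ under a set of coset representatives in $G_{K}$.
Then $\partial f' = \cores \kappa_{a}$.
By Assertion \ref{Ass:Inv:Value} of Proposition \ref{Prop:Inverse},
this character comes from $D_{s}$ as soon as $H_{s}$ fixes $f'$ modulo $CW(\mm)$.
In type (i), all of $G_{K}$ does so.
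In type (ii), every normal subgroup of $G_{K}$ contained in $G'$ does so.
We can therefore take for $L$ the Galois closure over $K$ of
\[
	K'\bigl(\zeta_{p^{r + 1}}, t_{1}'^{1 / p^{r}}, \dots, t_{n - 1}'^{1 / p^{r}}\bigr).
\]
This proves Assertion \ref{Ass:KW} and the first part of Assertion \ref{Ass:OnePoint}.

Suppose that $K(\mu_{p}) / K$ is ramified.
Then the inertia subgroup of $\Gamma$ has a nontrivial element of order prime to $p$.
It acts trivially on the residue field of $K^{c}$ and on $\ord(K^{c \times})$.
Hence $\mathcal{T}(K^{c \times}) = \mathcal{T}(U)$, type (i) suffices, and we can take $L = K$.

Suppose finally that $p$ is odd, $K \cong K_{0}\{\{t_{1}\}\} \cdots \{\{t_{n - 1}\}\}$
and $K(\mu_{p}) / K$ is unramified.
Then we can take $K' = K_{l}$ for a finite extension $l / k$,
and $t' = s$ for any given coordinate $s$ of $K$.
We have $H_{s} \cap G_{K'} \subset G'$, and $H_{s}$ surjects onto $\Gal(K' / K)$.
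Choosing the coset representatives in $H_{s}$, we see that $H_{s}$ fixes $f'$ modulo $CW(\mm)$.
So again we can take $L = K$.
The proof of Theorem \ref{Thm:Main} is complete.

\begin{rema} \label{Rmk:Defect}
The defect is not caused by the convergence condition.
Let $K_{0} = \Q_{p}(\zeta_{p})$ with prime element $\pi$, and let $K = K_{0}\{\{S\}\}$.
Take a unit $a \in K_{0}$ such that $K_{0}(a^{1 / p})$ is unramified of degree $p$.
Over $\overline{\F}_{p}$, the symbol $\beta = \{a, \pi\}$ comes from $K_{2}$ of
a complete discrete valuation field with algebraically closed residue field,
and that group is $p$-divisible.
So every homomorphism $\alg{M}_{K} \to W_{m}$ kills $\beta$.
On the other hand,
$\langle \kappa_{S}, \beta \rangle = \pm \langle \kappa_{a}, \{S, \pi\} \rangle \ne 0$.
Thus no homomorphism on $\alg{M}_{K}$ accounts for $K(S^{1 / p})$,
and the characters \eqref{Eq:Missing} have to be added.
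\end{rema}


\section{Proof of Theorem \ref{Thm:LT}: Lubin-Tate theory}
\label{Sect:LT}

Let $k = \F_{q}$ with $q = p^{d}$, and put $D^{\Pi} = \{h \in D_{s} \mid h(\Pi) = 0\}$. Then
\[
	D_{s} = CW(k) \cdot \deg \oplus D^{\Pi},
\]
and $\alg{J}^{0}$ is the proalgebraic group with Dieudonn\'e module $D^{\Pi}$.
For $c \in CW(k)$, we have $(c \deg)(\Xi_{s}) = c$.
So $\Xi_{s} - \Pi$ lies in $\alg{J}^{0}(C^{\flat})$,
and the first summand gives exactly the characters coming from $k$.

The group $\alg{J}^{0}$ is connected.
Indeed, an \'etale quotient corresponds to an $F$-stable submodule of $D^{\Pi}$ of finite length over $W(k)$.
On such a submodule the least exponent of $h(\Xi_{s})$ takes only finitely many values,
while $F$ multiplies it by $p$.
So these series are constant.
By Proposition \ref{Prop:Determined}, the submodule lies in $CW(k) \cdot \deg$, hence is zero.

By Lang's theorem, the equation has a finite nonempty set of solutions
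in each algebraic quotient of $\alg{J}^{0}$.
Passing to the limit gives a solution $X$.
By Assertion \ref{Ass:Alb} of Theorem \ref{Thm:Main}, the point $\sigma \Xi_{s} - \Xi_{s}$ lies in
$\alg{J}^{0}(\MM) = \Hom_{W(k)[F]}(D^{\Pi}, CW(\MM))$.
The map $F_{q} - 1$ is bijective on this group.
Hence $\sigma X - X \in \alg{J}^{0}(k) \oplus \alg{J}^{0}(\MM)$,
and its first component $u(\sigma)$ defines a homomorphism $u$.

The trace $\Tr \colon CW(k) \to \QZ$ identifies $\Hom_{W(k)}(D^{\Pi}, CW(k))$
with the Pontryagin dual of $D^{\Pi}$.
It therefore identifies $\alg{J}^{0}(k)$ with the dual of $D^{\Pi} / (F - 1) D^{\Pi}$.
For $h \in D^{\Pi}$, the element $x = \sum_{0 \le i < d} F^{i} h(X)$ solves $(F - 1) x = h(\Xi_{s})$. So
\[
	\chi_{h}(\sigma) = \Tr h(u(\sigma)).
\]
Thus $u$ is the dual of $h \mapsto \chi_{h}$.
Assertions \ref{Ass:LT:Eq} and \ref{Ass:LT:Field} now follow from
Assertions \ref{Ass:KW} and \ref{Ass:OnePoint} of Theorem \ref{Thm:Main}.
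Finally, $\delta(c)(F_{q}) = \Tr c$ for $c \in CW(k)$.
So Assertion \ref{Ass:Rec} of Theorem \ref{Thm:Main} gives
\[
	\Tr h(u(\rec \beta)) = \chi_{h}(\rec \beta) = \Tr h(\beta) = \Tr h(\beta - \deg(\beta) \Pi)
\]
for all $h \in D^{\Pi}$. This proves Assertion \ref{Ass:LT:Rec}.

\begin{rema}
For $n = 1$, we have $\prod_{p \nmid j} \AH([x]^{j} / j, X^{j}) = (1 - [x] X)^{-1}$.
So formally $\Xi_{t} = [t^{\flat}] (1 - [t^{\flat}] / t)^{-1}$.
Up to a $p$-divisible factor, this is the inverse of the point $1 - T \alg{T}^{-1}$ of \cite{Suz13}.
For $K = \F_{q}((T))$, Theorem \ref{Thm:LT} is therefore
the pro-$p$ part of classical Lubin-Tate theory, in the form of \cite[\S 4]{Suz13}.
\end{rema}

\begin{rema}
Let $K = k((S))((T))$ and write $\alg{S}, \alg{T}$ for the parameters in $\alg{M}_{K}$, as in \cite{Suz13}.
By \eqref{Eq:Dlog},
\[
	\dlog \Xi_{t} = \sum_{(i, j) \ge 0} S^{-i} T^{-j} \alg{S}^{i} \alg{T}^{j} \dlog \alg{S} \wedge \dlog \alg{T},
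\]
where the inequality is lexicographic.
The form $\dlog \{\alg{S} - S, \alg{T} - T\}$ used in \cite[\S 6]{Suz13} is the partial sum over $i, j \ge 1$.
This explains why that symbol produces only the equations $x^{q} - x = S^{-i} T^{-j}$ with $i, j \ge 1$.
The other terms of $\Xi$ supply the remaining extensions of exponent $p$,
such as those given by $x^{p} - x = T^{-1} \sum_{i \ge 1} a_{i} S^{i}$.
\end{rema}


\end{document}
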